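# Dirac and Majorana bounds on neutrino-electron scattering without flavor conservation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With general Lorentz-invariant interactions, some recoil spectra in neutrino-electron scattering can only be produced by Dirac neutrinos. The known criteria assume lepton flavor conservation, and their full dependence on the electron mass term has only been mapped numerically. We remove both limitations. We first derive necessary and sufficient Dirac and Majorana bounds on all four coefficients of the cross section for flavor-conserving interactions. Then we allow an arbitrary flavor structure and prove that three Majorana neutrinos obey inequalities relating the $\nu_e$, $\nu_\mu$ and $\nu_\tau$ spectra. These inequalities are optimal, are saturated by the Standard Model, and are violated by Dirac neutrinos with an arbitrarily small tensor coupling. We also find all linear Majorana inequalities and show that they determine the Majorana region exactly near the Standard Model. Finally, we identify the minimal set of flavor-pure measurements that such a test requires.

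## I. Introduction

It is still unknown whether neutrinos are their own antiparticles. Neutrinoless double beta decay could show that they are, but its absence cannot by itself show that they are not. Scattering does not help within the Standard Model (SM), where the difference between Dirac and Majorana neutrinos disappears with the neutrino mass [1].

New interactions change this. Rosen [2] noticed that Majorana neutrinos have no flavor-diagonal tensor coupling, which restricts the shape of the electron recoil spectrum. Rodejohann, Xu and Yaguna [3] derived the exact Dirac and Majorana regions for the three coefficients $(A,B,C)$ of relativistic scattering. The electron mass introduces a fourth coefficient $D$, for which they obtained the regions from a random scan. Neutrino masses were added in Ref. [4], again with numerical regions. Very recently, Ref. [5] showed that the DUNE near detector could observe the Dirac-only signal $B>0$ in $\nu_\mu$ scattering.

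All these criteria rely on flavor conservation. As pointed out by Bischer and Rodejohann [6], Majorana neutrinos can have flavor-changing tensor couplings, which mimic the Dirac signal because the outgoing neutrino is not seen. Ref. [5] therefore treats flavor conservation as a requirement of the test, and discusses separately what a signal would mean without it. Flavor-changing neutral currents have also been considered in Ref. [7].

For magnetic moments, the same obstacle was overcome by Frère, Heeck and Mollet [8] (see also [9]). They compared the three flavors and derived triangle inequalities from the antisymmetry of the Majorana couplings. We borrow this idea, but it cannot be applied directly, because the strength of a tensor interaction is not an observable. Scalar couplings can cancel its contribution to $B$, and vector couplings can absorb its contributions to $A$ and $C$.

In this paper we will show that the electron mass term resolves this difficulty. In the space of $(A,B,C,D)$ the SM lies on the boundary of the allowed region, and scalar and tensor couplings cannot be hidden there. This leads to a test that holds for any flavor structure and works arbitrarily close to the SM.

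The cross section is given in Sec. II. In Sec. III we solve the flavor-conserving problem analytically, and in Sec. IV we present the bounds for arbitrary flavor structure. The required measurements are discussed in Sec. V, and we conclude in Sec. VI. The proofs are collected in the appendix.

## II. Neutrino-electron scattering with general flavor structure

We consider three light neutrinos with general four-fermion interactions, at tree level and with neutrino masses neglected. The electrons are unpolarized, and the beams contain left-handed neutrinos or right-handed antineutrinos. The terms that contribute are

$$
\begin{aligned}
\mathcal L=-\sqrt2G_F\sum_{\alpha,\beta}\Big\{&\bar\nu_\beta\gamma^\mu P_L\nu_\alpha\;\bar e\gamma_\mu(l_{\beta\alpha}P_L+r_{\beta\alpha}P_R)e\\
&+\xi\Big[2\bar\chi_\beta P_L\nu_\alpha\;\bar e(s_{\beta\alpha}P_L+p_{\beta\alpha}P_R)e+\tfrac12t_{\beta\alpha}\,\bar\chi_\beta\sigma^{\mu\nu}P_L\nu_\alpha\;\bar e\sigma_{\mu\nu}P_Le+{\rm h.c.}\Big]\Big\}.
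\end{aligned}\tag{1}
$$

The matrices $l$ and $r$ are Hermitian and include the SM. We call $s$, $p$, $t$ the flip couplings, since they reverse the neutrino helicity. For Dirac neutrinos $\chi=\nu_R$, $\xi=1$, and the flip couplings are arbitrary complex matrices. For Majorana neutrinos $\chi=\nu_L^c$, $\xi=1/2$, and [6]

$$
s=s^T,\qquad p=p^T,\qquad t=-t^T\qquad{\rm (Majorana)}.\tag{2}
$$

Let $M$ be the electron mass, $T$ the recoil energy and $u=1-T/E_\nu$. After summing over the outgoing neutrino, the cross section is

$$
\frac{d\sigma}{dT}(\nu_\alpha+e)=\frac{G_F^2M}{2\pi}\left[A_\alpha+2B_\alpha u+C_\alpha u^2+D_\alpha\frac{MT}{4E_\nu^2}\right],\tag{3}
$$

with $A_\alpha\leftrightarrow C_\alpha$ for antineutrinos. It is convenient to define

$$
F\equiv B+\frac D4,\qquad w\equiv s-t,\qquad v\equiv s+t.\tag{4}
$$

When only one incoming flavor $\alpha$ is involved we drop its label, and $l,r,w,v,p$ denote the $\alpha$-th columns of the matrices. Then

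$$
\begin{aligned}
A&=|l|^2+|w|^2+|p|^2, &\qquad B&=-{\rm Re}\,w^\dagger v-|p|^2,\\
C&=|r|^2+|v|^2+|p|^2, & F&=-{\rm Re}\,l^\dagger r+{\rm Re}\,p^\dagger(v+w).
\end{aligned}\tag{5}
$$

Eqs. (3) and (5) are Eqs. (6) and (7) of Ref. [6], rewritten channel by channel with $l=2\epsilon^L$, $r=2\epsilon^R$, $s=(\epsilon^S+\epsilon^P)/2$, $p=(\epsilon^S-\epsilon^P)/2$ and $t=4\epsilon^T$. We use the normalization of Ref. [3], so our $A,B,C$ are twice those of Ref. [6] and our $D$ is eight times theirs.

In the SM the only nonzero couplings are

$$
l_{ee}=1+2s_W^2,\qquad l_{\mu\mu}=l_{\tau\tau}=-1+2s_W^2,\qquad r_{\alpha\alpha}=2s_W^2.\tag{6}
$$

## III. Exact bounds for flavor-conserving interactions

We start with the setting of Ref. [3], in which all matrices are diagonal. For Majorana neutrinos, a point $(A,B,C,F)$ can be reached if and only if it satisfies

$$
{\rm Majorana\ bound:}\quad -\min(A,C)\le B\le0\quad{\rm and}\quad\Big|\,|F|-\sqrt{(A+B)(C+B)}\,\Big|\le-B.\tag{7}
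$$

For Dirac neutrinos the necessary and sufficient condition is

$$
{\rm Dirac\ bound:}\quad A,C\ge0,\quad B^2\le AC\quad{\rm and}\quad|F|\le\Phi(A,B,C).\tag{8}
$$

In terms of

$$
W=AC-B^2,\qquad\Sigma=A+C+2B,\qquad U=2AC+B(A+C),\tag{9}
$$

the function $\Phi$ is

$$
\Phi=\begin{cases}
\sqrt{AC} & \text{if } B\le0\le U,\\[3pt]
|A-C|\sqrt W/\Sigma & \text{if } U<0,\ \text{ or if } B>0 \text{ and }(A-C)^2U\ge4W\Sigma^2,\\[3pt]
\displaystyle\min_{\kappa>0}\Big[\tfrac12(\kappa A+C/\kappa)-\zeta(\kappa)B\Big] & \text{otherwise.}
\end{cases}\tag{10}
$$

Here

$$
\zeta(\kappa)=\frac{\sqrt{h^2+32}-h}{4},\qquad h=\kappa+\frac1\kappa,\tag{11}
$$

so that $0<\zeta\le1$ and $2\zeta^2+h\zeta=4$.

The conditions without $F$ are the relativistic bounds of Ref. [3]. The conditions on $F$ give analytically the regions sampled in Fig. 3 of that paper. They discriminate even where the relativistic test is blind: at $B=0$, Majorana neutrinos require $D^2=16AC$, while Dirac neutrinos allow any $D^2\le16AC$.

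The proof of Eq. (8) allows flavor-changing couplings as well. The general Dirac region therefore consists of one independent copy of Eq. (8) for each flavor.

## IV. Distinguishing Dirac from Majorana neutrinos without flavor conservation

The Majorana bound (7) is lost once off-diagonal couplings are present. To replace it, we choose a real number $k\neq0$ with modulus $\kappa$ and sign $\sigma$, and define the observable

$$
\Delta(k)\equiv\frac12\Big(\kappa A+\frac C\kappa\Big)-\sigma F.\tag{12}
$$

According to Eq. (5), it is a sum of squares:

$$
2\kappa\,\Delta(k)=|kl+r|^2+|kw-p|^2+|kp-v|^2.\tag{13}
$$

Its minimum over $k$ is $\sqrt{AC}-|F|$ when $AC>0$. In the SM it vanishes at

$$
k_e=-\frac{2s_W^2}{1+2s_W^2},\qquad k_\mu=k_\tau=\frac{2s_W^2}{1-2s_W^2}.\tag{14}
$$

Our main result is that Majorana neutrinos with arbitrary couplings satisfy, for each flavor $\alpha$ and any choice of the $k_\beta$,

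$$
\boxed{\ \text{Three-flavor Majorana bound:}\quad B_\alpha\le\sum_{\beta\ne\alpha}\frac{\Delta_\beta(k_\beta)}{\zeta(\kappa_\beta)}\ }\tag{15}
$$

The reason is that a positive $B_\alpha$ must come from a coupling to another flavor $\beta$. By Eq. (2) this coupling also acts in $\nu_\beta$ scattering, where Eq. (13) prevents any other channel from canceling it.

With the choice (14), both sides of Eq. (15) vanish in the SM. If neutrinos are Dirac particles and we add a single diagonal coupling $t_{\alpha\alpha}$, the left-hand side becomes $|t_{\alpha\alpha}|^2$ and the right-hand side remains zero. Hence the bound is violated however small this coupling is.

The bound can be sharpened by using $B_\beta$ as well. Suppose that $k_e<0<k_\mu=k_\tau$ and that all $\kappa_\beta$ lie in $[2-\sqrt3,\,1]$, as is the case in Eq. (14). Then Majorana neutrinos obey

$$
B_\alpha\le\sum_{\beta\ne\alpha}N_\beta,\qquad N\equiv\frac{\Delta+\eta B}{\zeta+\eta},\qquad\eta\equiv\frac h2-1.\tag{16}
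$$

Both types of neutrinos satisfy $\zeta B\le\Delta$, so that $N\le\Delta/\zeta$.

These bounds are optimal. Take any values of $(\Delta_\beta,B_\beta)$ for the two other flavors with $\zeta_\beta B_\beta\le\Delta_\beta$ and $N_\beta\ge0$. Then there are Majorana couplings that reproduce these values and give equality in Eq. (16). When $\zeta_\beta B_\beta=\Delta_\beta$, they also give equality in Eq. (15).

One may ask whether further criteria exist. A linear inequality

$$
\sum_\alpha\left(a_\alpha A_\alpha+2b_\alpha B_\alpha+c_\alpha C_\alpha+2f_\alpha F_\alpha\right)\ge0\tag{17}
$$

holds for all Majorana couplings if and only if, for all $\alpha$ and all $\beta\ne\alpha$,

$$
\begin{gathered}
a_\alpha,c_\alpha\ge0,\qquad a_\alpha c_\alpha\ge f_\alpha^2,\qquad a_\alpha+c_\alpha-2b_\alpha\ge2|f_\alpha|,\\
Q(a_\alpha+c_\beta,\;b_\alpha+b_\beta,\;c_\alpha+a_\beta,\;f_\alpha+f_\beta)\succeq0.
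\end{gathered}\tag{18}
$$

Here $\succeq0$ means positive semidefinite, and

$$
Q(a,b,c,f)=\begin{pmatrix}a&-b&f\\-b&c&f\\f&f&a+c-2b\end{pmatrix}.\tag{19}
$$

Globally, these inequalities describe the convex hull of the Majorana region. In a neighborhood of the SM point they describe the region itself: the twelve coefficients can be produced by Majorana neutrinos if and only if they obey all inequalities (17) allowed by Eq. (18). Near the SM, no other criterion based on these coefficients can add anything.

## V. Experimental requirements

Eq. (15) needs $B$ for one flavor and all four coefficients for the other two. This is demanding, but for flavor-pure beams it cannot be avoided. We prove in the appendix that:

1. If one flavor is not measured, Majorana neutrinos can reproduce any Dirac spectra of the other two.
2. If $(A,B,C)$ are measured for all flavors but $D$ for at most one, Majorana neutrinos can reproduce any Dirac data sufficiently close to the SM.

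Thus *such data can exclude Majorana neutrinos arbitrarily close to the SM if and only if all three flavors are measured, and $D$ is measured for at least two of them.*

The assumption of three light states is also necessary, since a fourth Majorana state can play the role of the unmeasured flavor. As in Ref. [8], a violation of our bounds establishes additional light degrees of freedom, which are either the Dirac partners or sterile neutrinos.

The case relevant to DUNE is $\alpha=\mu$. With $s_W^2=0.2386$, Eqs. (14) and (16) give, after rounding,

$$
B_\mu\le0.664\,\Delta_e+0.471\,B_e+0.997\,\Delta_\tau+0.004\,B_\tau,\tag{20}
$$

where $\Delta_e\simeq0.1615A_e+1.5478C_e+F_e$ and $\Delta_\tau\simeq0.4564A_\tau+0.5478C_\tau-F_\tau$. For example, $t_{\mu\mu}=0.2$, the size of one benchmark coupling in Ref. [5], gives $B_\mu=0.04$. Bounding the right-hand side below this value would exclude Majorana neutrinos with any flavor structure. An overall flux error only rescales the terms of one flavor, so it cannot shift them away from zero.

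The quantity $\Delta_e$ is itself a cross section. At maximal recoil one has $u=M/(M+2E_\nu)$ and $MT/E_\nu^2=2u$, so that

$$
\frac{d\sigma}{dT}(\bar\nu_e+e)\Big|_{T_{\max}}=\frac{G_F^2M}{\pi}\,u\,\Delta_e(-u).\tag{21}
$$

The value $k_e$ in Eq. (14) corresponds to $E_\nu=M/(4s_W^2)$. This is the dynamical zero of the SM found by Segura, Bernabéu, Botella and Peñarrocha [10], who also proposed it as a probe of new physics.

The difficult input is $\Delta_\tau$, since no pure low-energy $\nu_\tau$ beam exists. A mixed beam, such as solar neutrinos, gives a related bound. Let $\rho$ be its flavor density matrix, with largest eigenvalue $\rho_{\max}$. Eq. (13) at $k=1$ implies

$$
\Delta_\rho(1)\ge\tfrac12{\rm Tr}\,\rho(l+r)^2+{\rm Tr}\,\rho\,t^\dagger t .
$$

For an antisymmetric $3\times3$ matrix $t$, the eigenvalues of $t^\dagger t$ are $(t_0^2,t_0^2,0)$. Hence $B_\alpha\le t_0^2$ and ${\rm Tr}\,\rho\,t^\dagger t\ge(1-\rho_{\max})t_0^2$, which gives

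$$
(1-\rho_{\max})B_\alpha\le\Delta_\rho(1)-\tfrac12{\rm Tr}\,\rho(l+r)^2\qquad{\rm(Majorana)}.\tag{22}
$$

The last term involves the matrix that generates the matter potential of electrons. It can be dropped, at the price of a weaker bound, or constrained independently.

We have not performed a fit or a sensitivity study. A precise application would also have to include the SM radiative corrections [11].

## VI. Conclusion

Neutrino-electron scattering can exclude three Majorana neutrinos without any assumption on the flavor structure of their four-fermion interactions. The criterion is Eq. (15), or its sharper form (16). It compares the coefficient $B$ of one flavor with observables of the other two that vanish in the SM. Eqs. (17) and (18) contain all linear criteria and fix the Majorana region exactly near the SM. For flavor-conserving interactions, Eqs. (7) and (8) replace the earlier numerical regions by necessary and sufficient conditions.

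The electron mass term is essential. Without it, even perfect spectra of all three flavors cannot exclude Majorana neutrinos near the SM. Low-energy scattering would therefore be the natural complement to a positive signal at DUNE.

## Appendix: Proofs

A hat denotes the contribution of the flip couplings of a single channel, for which $w,v,p$ are complex numbers. From Eq. (5), $a\hat A+2b\hat B+c\hat C+2f\hat F$ is the Hermitian form with matrix $Q(a,b,c,f)$ in the variables $(w,v,p)$.

### 1. Two identities

Eq. (11) implies $h+2\zeta=4/\zeta$ and $(\kappa-\zeta/4)(1/\kappa-\zeta/4)=(3\zeta/4)^2$, with both factors positive. Completing the square in $p$ then gives

$$
2(\hat\Delta-\zeta\hat B)=\frac4\zeta\Big|p-\frac{\sigma\zeta}4(v+w)\Big|^2+\Big|\sqrt{\kappa-\zeta/4}\;w+\sqrt{1/\kappa-\zeta/4}\;v\Big|^2.\tag{A1}
$$

Together with Eq. (13), this proves $\zeta B\le\Delta$. The right-hand side vanishes for

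$$
w=\sqrt{1/\kappa-\zeta/4},\qquad v=-\sqrt{\kappa-\zeta/4},\qquad p=\sigma\zeta(v+w)/4,\tag{A2}
$$

where $\hat B=\zeta(2+\zeta^2)/4>0$. Using $\hat B=|t|^2-|s|^2-|p|^2$, we also have

$$
\hat\Delta+\eta\hat B=|s-\sigma p|^2+(h-1)|t|^2+g\,{\rm Re}\,t^*s,\qquad g\equiv1/\kappa-\kappa.\tag{A3}
$$

We will need one consequence. The form $\hat\Delta-\zeta\hat B/2$ is the average of the non-negative forms $\hat\Delta$ and $\hat\Delta-\zeta\hat B$, so it vanishes only if $\hat\Delta=\hat B=0$. By Eq. (13), $\hat\Delta=0$ means $w=p/k$ and $v=kp$, and hence $\hat B=-2|p|^2$. The form is therefore positive definite. Summing over channels,

$$
|w|^2+|v|^2+|p|^2\le{\rm const}(k)\,\big(\Delta-\zeta B/2\big).\tag{A4}
$$

With $k$ from Eq. (14), this shows that the flip couplings of a flavor are small whenever its four coefficients are close to their SM values.

### 2. The Majorana bound (7)

Here $w=v=s$, and $l,r$ are real numbers. Thus $-B=|s|^2+|p|^2$, $A+B=l^2$ and $C+B=r^2$, which gives the first condition. In $F=-lr+2\,{\rm Re}\,p^*s$, the first term is $\pm\sqrt{(A+B)(C+B)}$, with either sign allowed. The second takes every value in $[B,-B]$. The union of the two resulting intervals is the second condition.

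### 3. The Dirac bound (8)

We allow vectors of any finite length in Eq. (5). Concatenating vectors adds their coefficients, so the allowed set is a convex cone. The Cauchy–Schwarz inequality gives $B^2\le AC$, and Eq. (13) gives $|F|\le\sqrt{AC}$. Let $\Phi$ be the largest $F$ at fixed $(A,B,C)$, and $\varphi$ the largest $F$ when in addition $l=r=0$. Both functions are concave and homogeneous, and $\varphi\le\Phi$.

**Flip couplings only.** Let $l=r=0$ and $q=|p|^2$. Then $|v+w|^2=A+C-2B-4q$, so that

$$
F^2\le q\,(A+C-2B-4q).\tag{A5}
$$

The Cauchy–Schwarz inequality for $w$ and $v$ reads $(B+q)^2\le(A-q)(C-q)$, that is, $q\Sigma\le W$.

Let $\Sigma>0$. Every $q\in[0,W/\Sigma]$ is realized by complex numbers $w,v,p$, because $A-W/\Sigma=(A+B)^2/\Sigma\ge0$ and likewise for $C$. The phase of $p$ then produces every $F$ allowed by Eq. (A5). Maximizing over $q$ gives

$$
\varphi=\begin{cases}\varphi_1\equiv(A+C-2B)/4&\text{if }(A-C)^2\le4W,\\[2pt] \varphi_2\equiv|A-C|\sqrt W/\Sigma&\text{if }(A-C)^2\ge4W.\end{cases}\tag{A6}
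$$

If $\Sigma=0$, then $v=w$, $A=C=-B$, and complex numbers give every $|F|\le A$. In particular, *any sum of flip contributions can be produced by a single channel.*

**All intermediate values occur.** A maximizer of $F$ can now be chosen with complex numbers $w,v,p$ and real numbers $l,r$ with $lr\le0$, that is, with flavor-conserving couplings. Rotating the phase of $p$ lowers $F$ continuously from $\Phi$ to $|lr|$.

Next rescale $(l,r)$ by $\theta\in[0,1]$. The remainder $(A-\theta^2l^2,\,B,\,C-\theta^2r^2)$ still has $W\ge0$, so it can be produced by flip couplings with $p=0$. This gives $F=\theta^2|lr|$. Finally, $(r,p)\to-(r,p)$ reverses the sign of $F$. Hence every $|F|\le\Phi$ occurs, and it remains to prove Eq. (10).

**The case $B\le0\le U$.** If $AC=0$ there is nothing to prove. Otherwise take $\kappa=\sqrt{C/A}$ and

$$
p=\sqrt{-B/2},\qquad w=p/\kappa,\qquad v=\kappa p,\qquad l=\sqrt{U/(2C)},\qquad r=-\kappa l.
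$$

These couplings reproduce $(A,B,C)$ and give $F=\sqrt{AC}$.

**The case $W=0$, $AC>0$.** Equality in the Cauchy–Schwarz inequality makes $(l,0,w,p)$ and $(0,r,v,p)$ real multiples of each other. Thus $l=r=0$. Unless $A=C=-B$, which was just treated, also $p=0$. Hence $\Phi=0$, in agreement with the second line of Eq. (10).

**The case $W>0$.** A concave function has a supporting plane at each interior point of its domain, and this plane is unique where the function is differentiable [12]. Therefore $2\Phi$ is the minimum of $aA+2bB+cC$ over all $(a,b,c)$ for which $aA+2bB+cC-2F$ is non-negative for all couplings. This requirement means

$$
a,c>0,\qquad ac\ge1,\qquad Q(a,b,c,-1)\succeq0.\tag{A7}
$$

The function $\varphi$ is differentiable, because $\varphi_1^2-\varphi_2^2=(\varphi_1-2W/\Sigma)^2$ vanishes quadratically where the branches meet. By concavity, its tangent plane satisfies $Q\succeq0$. On the first branch this plane has $a=c=1/2$. On the second, for $A>C$,

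$$
a=\frac{C(A-C)\Sigma+4W(B+C)}{\sqrt W\,\Sigma^2},\qquad c=\frac{A(A-C)\Sigma-4W(A+B)}{\sqrt W\,\Sigma^2}.
$$

For either sign of $A-C$ one obtains

$$
ac-1=\frac{U\left[(A-C)^2U-4W\Sigma^2\right]}{W\Sigma^4}.\tag{A8}
$$

Both cases in the second line of Eq. (10) lie on the second branch. Indeed, $U<0$ gives $W<AC(A-C)^2/(A+C)^2\le(A-C)^2/4$, while $B>0$ gives $\Sigma^2\ge U>0$. In both cases Eq. (A8) shows that $ac\ge1$. The tangent plane then satisfies Eq. (A7), so $\Phi=\varphi_2$.

At the remaining points with $B>0$, the tangent plane has $ac<1$. Suppose that a minimizing plane had $ac>1$. Its vector part $a|l|^2+c|r|^2+2\,{\rm Re}\,l^\dagger r$ would be positive definite, forcing $l=r=0$ at the maximizer of $F$. The plane would then support $\varphi$ and coincide with its tangent plane, a contradiction.

Hence $a=1/c=\kappa$ for some $\kappa>0$, and

$$
\det Q=-b\,(4+hb-2b^2).
$$

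Positivity requires $|b|\le1$ and $\det Q\ge0$, that is, $-\zeta\le b\le0$. The value $b=-\zeta$ is allowed by Eq. (A1) and is the best one for $B>0$. This gives the third line of Eq. (10).

### 4. The three-flavor bounds (15) and (16)

We label the channel $\alpha\to\beta$ by the subscript $\beta\alpha$. By Eq. (2), exchanging the two flavors reverses $t$, and so exchanges $w$ and $v$. Therefore

$$
\hat A_{\beta\alpha}=\hat C_{\alpha\beta},\qquad\hat B_{\beta\alpha}=\hat B_{\alpha\beta},\qquad\hat F_{\beta\alpha}=\hat F_{\alpha\beta},\qquad\hat B_{\alpha\alpha}\le0.\tag{A9}
$$

Using Eq. (A1), and the fact that all contributions to $\Delta_\beta$ are non-negative, we find

$$
B_\alpha\le\sum_{\beta\ne\alpha}\hat B_{\alpha\beta}\le\sum_{\beta\ne\alpha}\frac{\hat\Delta_{\alpha\beta}}{\zeta_\beta}\le\sum_{\beta\ne\alpha}\frac{\Delta_\beta}{\zeta_\beta},
$$

which is Eq. (15).

To prove Eq. (16), let $\beta,\gamma$ be the two other flavors and put $\lambda=1/(\zeta+\eta)=\zeta/(2-\zeta)$. Vector couplings contribute non-negatively to $N$, so

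$$
\begin{aligned}
N_\beta+N_\gamma-B_\alpha\ge{}&-\hat B_{\alpha\alpha}+(\hat N-\hat B)_{\alpha\beta}+(\hat N-\hat B)_{\alpha\gamma}\\
&+\hat N_{\beta\beta}+\hat N_{\gamma\gamma}+(\hat N_{\gamma\beta}+\hat N_{\beta\gamma}).
\end{aligned}
$$

Here $\hat N-\hat B=\lambda(\hat\Delta-\zeta\hat B)\ge0$. The diagonal terms $\hat N_{\beta\beta}$ and $\hat N_{\gamma\gamma}$ are non-negative by Eq. (A3) with $t=0$. The last bracket equals

$$
\begin{aligned}
&\lambda_\beta|s-\sigma_\beta p|^2+\lambda_\gamma|s-\sigma_\gamma p|^2\\
&\quad+\big[\lambda_\beta(h_\beta-1)+\lambda_\gamma(h_\gamma-1)\big]|t|^2+(\lambda_\beta g_\beta-\lambda_\gamma g_\gamma)\,{\rm Re}\,t^*s.
\end{aligned}\tag{A10}
$$

For the pair $(\mu,\tau)$ the last term vanishes, so this expression is non-negative.

For the other pairs $\sigma_\beta=-\sigma_\gamma$. The assumed range of $\kappa$ gives $g\ge0$ and $\sqrt3-1\le\zeta\le1$, and therefore

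$$
\lambda\ge\frac1{\sqrt3},\qquad\lambda(h-1)=\frac{1+2\eta}{\zeta+\eta}\ge1,\qquad\lambda^2g^2=\frac{4(1-\zeta^2)(2+\zeta)}{2-\zeta}\le4.
$$

Expression (A10) is then at least $|s|^2+2|t|^2-2|s||t|\ge0$. This proves Eq. (16).

To reach equality, take diagonal vector couplings with $r=-kl$. For each $\beta\ne\alpha$, put in the channel $\beta\to\alpha$ a multiple of Eq. (A2) with $\hat B=N_\beta$, so that $\hat\Delta=\zeta_\beta N_\beta$. In the channel $\beta\to\beta$ take $s=\sigma_\beta p$ with $\hat B=B_\beta-N_\beta\le0$, so that $\hat\Delta=\eta_\beta(N_\beta-B_\beta)$. Set all other independent flip couplings to zero. The contributions add up to the prescribed $B_\beta$ and $\Delta_\beta$, and Eq. (A9) gives $B_\alpha=\sum_{\beta\neq\alpha}N_\beta$.

### 5. The complete set of inequalities

The left-hand side of Eq. (17) is a sum of quadratic forms in independent groups of couplings. It is non-negative if and only if each form is:

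- The diagonal vector couplings give $a_\alpha,c_\alpha\ge0$ and $a_\alpha c_\alpha\ge f_\alpha^2$. These conditions also cover the off-diagonal vector couplings.
- The diagonal flip couplings give $a_\alpha+c_\alpha-2b_\alpha\ge2|f_\alpha|$.
- By Eq. (A9), the off-diagonal flip couplings give the matrix condition.

This proves Eq. (18).

Since $\sum_\alpha(A_\alpha+C_\alpha)$ is positive definite in the couplings, the Majorana region is a cone with a compact base, and its convex hull is closed. A closed convex cone is the intersection of the homogeneous half-spaces containing it [12]. Data obeying all the inequalities are therefore a finite sum of Majorana data. We must show that near the SM such a sum comes from a single set of couplings.

The summed flip contributions of each pair of flavors can be produced by one matrix entry, as shown after Eq. (A6). The summed diagonal ones satisfy $\hat A=\hat C=-\hat B\ge|\hat F|$, and are produced by one pair $(s,p)$. All of them are small by Eq. (A4).

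What remains are three positive semidefinite matrices

$$
G_\alpha=\begin{pmatrix}|l|^2&{\rm Re}\,l^\dagger r\\{\rm Re}\,l^\dagger r&|r|^2\end{pmatrix}_\alpha,
$$

close to their SM values, which have rank one. Hermitian matrices $l$ and $r$ produce them if and only if

$$
G_\alpha=d_\alpha d_\alpha^T+\sum_{\beta\ne\alpha}H_{\alpha\beta}.\tag{A11}
$$

Here $d_\alpha=(l_{\alpha\alpha},r_{\alpha\alpha})^T$ is real, and $H_{\alpha\beta}=H_{\beta\alpha}={\rm Re}\,zz^\dagger$ with $z=(l_{\beta\alpha},r_{\beta\alpha})^T$. Any real positive semidefinite $2\times2$ matrix has this form.

Write $G_e=xx^T+x'x'^T$ with $x$ close to $d_e^{\rm SM}$. For $2\times2$ matrices,

$$
\det(G-\varepsilon xx^T)=\det G-\varepsilon\,x^T({\rm adj}\,G)\,x.
$$

For $G=G_\mu$ or $G_\tau$, the quantity $x^T({\rm adj}\,G)x$ is close to $16s_W^4\ne0$ by Eq. (6). Hence there are small $\varepsilon_\beta\ge0$ and real vectors $y_\beta$ with $G_\beta-\varepsilon_\beta xx^T=y_\beta y_\beta^T$ for $\beta=\mu,\tau$.

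The matrix $G'=G_e-(\varepsilon_\mu+\varepsilon_\tau)xx^T$ is positive semidefinite and close to $G_e^{\rm SM}$. The same argument gives a small $\varepsilon'\ge0$ with $G'-\varepsilon'y_\mu y_\mu^T=d_ed_e^T$. Eq. (A11) is now solved by

$$
\begin{gathered}
H_{e\mu}=\varepsilon_\mu xx^T+\varepsilon'y_\mu y_\mu^T,\qquad H_{e\tau}=\varepsilon_\tau xx^T,\qquad H_{\mu\tau}=0,\\
d_\mu=\sqrt{1-\varepsilon'}\,y_\mu,\qquad d_\tau=y_\tau.
\end{gathered}
$$

This proves sufficiency near the SM.

### 6. The statements of Sec. V

By part 3, the Dirac data of any one flavor can be produced by real numbers $l,r$ and one complex triple $(w,v,p)$.

Suppose that a state $\gamma$ is not measured, be it an active flavor or a fourth neutrino. For each measured flavor $\alpha$, put its $l,r$ on the diagonal and its triple in the channel $\alpha\to\gamma$. Eq. (2) then only fixes channels with incoming $\gamma$, so all measured spectra are reproduced. This proves the first statement.

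Now suppose that $D$ is measured only for $\alpha$. Put its $l,r$ on the diagonal and its triple, which is small by Eq. (A4), in the channel $\alpha\to\beta$. If no $D$ is measured, use instead $p=0$ and $v=\pm w$ with $-{\rm Re}\,w^*v=B_\alpha$. For the two other flavors choose

$$
|t_{\beta\gamma}|^2=m\equiv\max(0,\,B_\gamma,\,B_\beta-B_\alpha),\qquad|s_{\beta\beta}|^2=m+B_\alpha-B_\beta,\qquad|s_{\gamma\gamma}|^2=m-B_\gamma.
$$

By Eq. (A9), this reproduces $B_\beta$ and $B_\gamma$. All flip contributions are small, while $A$ and $C$ are close to their positive SM values. The remaining parts of $A$ and $C$ are therefore positive and can be supplied by real diagonal vector couplings. This proves the second statement.
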